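\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newenvironment{proof}{\noindent{\em Proof: }}{\hfill$\Box$\bigskip}
\newenvironment{remark}{\begin{rmk}\upshape}{\end{rmk}}
\newenvironment{definition}{\begin{defn}\upshape}{\end{defn}}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\nn}{\mathfrak{n}}
\newcommand{\zz}{\mathfrak{z}}
\newcommand{\pp}{\mathfrak{p}}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\Spec}{Spec}

\title{Numbers of Generators of Ideals Defining Curves\\
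and Surface Singularities of Given Multiplicity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

This paper determines the largest number of equations that can be needed to
define a locally Cohen--Macaulay projective curve of degree $e$ and codimension
$c\ge 2$, or an irreducible surface singularity of multiplicity $e$ and
codimension $c$. We work in characteristic zero. The answer is the same in both
cases, namely
$$
\binom{e+c}{c}-e .
$$
More generally, the largest possible $i$th Betti number is
\begin{equation}\label{B}
B_i(c,e)=\binom{e+i-2}{i-1}\binom{e+c}{e+i-1}-e\binom{c}{i-1},
\end{equation}
and one ideal attains all of these values at once. The same numbers are the
sharp bounds for unmixed rings of any dimension $n\ge2$ and depth at least
$n-1$. Integral projective curves behave differently, and for them we find the
sharp bound in terms of the degree alone.

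For Cohen--Macaulay rings, the problem of bounding the number of equations by
the multiplicity is well understood. Bounds were found by Sally \cite{sally}
and by Boraty\'nski, Eisenbud and Rees \cite{BER}. Elias, Robbiano and Valla
\cite{ERV} obtained the sharp one, and Valla \cite{valla} extended it to all
Betti numbers. For fixed $c$ it has order $e^{1-1/c}$. This takes care of
points in projective space and of curve singularities, but in the next
dimension the rings need not be Cohen--Macaulay. The usual estimates then bring
in a second invariant: the local cohomology \cite{trung,MM1,schenzel}, the
colength of a system of parameters \cite{gottlieb}, an extended degree
\cite{DGV}, or the whole Hilbert polynomial \cite{CM}. In low degree one can
inspect the known classifications, such as those of double and triple lines in
$\PP^3$ \cite{migliore,nollet}. As far as we know, however, neither the sharp
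bound in terms of $c$ and $e$ nor its order of growth in $e$ had been
determined, even for space curves. Our result shows that losing one unit of
depth raises the order from $e^{1-1/c}$ to $e^c$.

The paper is arranged as follows. The first section fixes notation and proves
the upper bound (Theorem~\ref{upper}). Its ingredients are standard, and the
real question is whether every estimate made there can be an equality. In the
second section we show that this happens for explicit multiple lines
(Theorem~\ref{lines}). A Wronskian argument places the equations of different
orders along the line in widely separated degrees, so that none is a
consequence of the others. In the third section we deform the cones over these
curves, keeping a hyperplane section fixed, and obtain prime ideals with the
same Betti numbers which define isolated singularities
(Theorem~\ref{primes}). In the last section we prove that among all
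nondegenerate integral curves of a given degree, arithmetically
Cohen--Macaulay or not, the rational normal curve has the largest Betti numbers
(Theorem~\ref{integral}).

\section{Bounds on Betti Numbers}

We fix an algebraically closed field $k$ of characteristic zero. In this
section $S$ is either a power series ring or a standard graded polynomial ring
over $k$. In the second case all ideals are homogeneous. We write $\mm$ for the
ideal generated by the variables. For a finitely generated module $M$, let
$\ell(M)$ be its length, $\nu(M)$ its minimal number of generators, and
$\beta_i^S(M)=\dim_k\Tor_i^S(M,k)$. A module of finite length over such a ring
in $j$ variables satisfies
\begin{equation}\label{koszul}
\beta_i(M)\le \ell(M)\binom{j}{i},
\end{equation}
as one sees by computing $\Tor$ with the Koszul complex.

Let $I\subset S$ be an unmixed ideal of height $c$, and put $R=S/I$. Let
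$n\geq 1$ be the dimension of $R$ and $e$ its multiplicity. We assume
throughout the section that
$$
\depth R\ge n-1 .
$$
This is automatic when $n=2$. In particular it holds for the saturated ideal of
a {\em curve}, by which we mean an equidimensional, locally Cohen--Macaulay
projective scheme of dimension one.

Choose coordinates $x_1,\dots,x_n,z_1,\dots,z_c$ so that the $x_i$ generate a
reduction of the maximal ideal of $R$. Let $P$ be the power series ring, or the
polynomial ring, in the $x_i$. Put $\nn=(x_1,\dots,x_n)$ and
$\zz=(z_1,\dots,z_c)$. Then $R$ is a finite $P$-module of rank $e$. It is
torsion-free because $I$ is unmixed, and it has projective dimension at most
one by the assumption on depth. We set
$$
Q=S/\nn S,\qquad A=R/\nn R=Q/J,\qquad T=\Tor_1^P(R,k),
$$
and $\ell_j=\ell\bigl(A/(z_{j+1},\dots,z_c)A\bigr)$ for $0\le j\le c$.

Our first estimate is a form of the familiar bound for Betti numbers by
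annihilator numbers; compare \cite{CHH}.

\begin{lemma}\label{estimate}
We have $\ell(T)=\ell_c-e$, and for all $i\ge1$,
$$
\beta_i^S(R)\le \sum_{j=0}^{c-1}\ell_j\binom{j}{i-1}+(\ell_c-e)\binom{c}{i-1}.
$$
\end{lemma}

\begin{proof}
The minimal resolution of $R$ over $P$ is
$0\to P^{\ell(T)}\to P^{\ell_c}\to R\to0$, which gives the first statement.
Since $\Tor_j^P(I,k)=\Tor_{j+1}^P(R,k)=0$ for $j\ge1$, the $x_i$ form a regular
sequence on $I$. Hence $\beta_i^S(R)=\beta_{i-1}^Q(I/\nn I)$. There is an exact
sequence of $Q$-modules
\begin{equation}\label{seq}
0\rightarrow T\rightarrow I/\nn I\rightarrow J\rightarrow 0,
\end{equation}
so (\ref{koszul}) gives
$\beta_i^S(R)\le\beta_i^Q(A)+\ell(T)\binom{c}{i-1}$.

Similarly, $J/z_cJ$ maps onto the image of $J$ in $Q/(z_c)$ with kernel
$(0:_A z_c)$. This kernel has length $\ell(A/z_cA)=\ell_{c-1}$. Therefore
$$
\beta_i^Q(A)\le\beta_i^{Q/(z_c)}(A/z_cA)+\ell_{c-1}\binom{c-1}{i-1},
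$$
and we conclude by removing the remaining variables in the same way.
\end{proof}

To control the $\ell_j$ we use the Cayley--Hamilton argument by which
Vasconcelos \cite{vasconcelos} bounded reduction numbers.

\begin{lemma}\label{CH}
The ideal $J$ contains $\zz^eQ$. Consequently $\ell_j\le\binom{e+j-1}{j}$.
\end{lemma}

\begin{proof}
Let $z$ be a $k$-linear combination of the $z_i$. Some power of $z$ lies in
$\nn R$, so $z$ satisfies a monic polynomial $f\in P[Z]$ which is a power of
$Z$ modulo $\nn$. Let $\chi$ be the characteristic polynomial of $z$ on the
$e$-dimensional space $R\otimes_P\mathrm{Frac}(P)$. It divides a power of $f$.
By Gauss's lemma, $\chi\in P[Z]$ and $\chi\equiv Z^e$ modulo $\nn$. As $R$ is
torsion-free, $\chi(z)=0$ in $R$, and so $z^e\in\nn R$. In characteristic zero
the $e$th powers of linear forms span all forms of degree $e$.
\end{proof}

\begin{thm}\label{upper}
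Let $I\subset S$ be unmixed of height $c$, and suppose $R=S/I$ has multiplicity
$e$ and $\depth R\ge\dim R-1$. Then $\beta_i^S(R)\le B_i(c,e)$ for all $i\ge1$.
In particular,
$$
\nu(I)\le\binom{e+c}{c}-e .
$$
If this last inequality is an equality, then $\beta_i^S(R)=B_i(c,e)$ for all
$i\geq 1$.
\end{thm}

\begin{proof}
The inequalities follow from the two lemmas and the case $m=c$ of the identity
\begin{equation}\label{identity}
\sum_{j=0}^{m}\binom{e+j-1}{j}\binom{j}{i-1}
=\binom{e+i-2}{i-1}\binom{e+m}{e+i-1}.
\end{equation}
For $i=1$ the estimates we have made are
$$
\nu(I)\le\nu(J)+\nu(T)\le\nu(J)+\ell(T)\le\sum_{j=0}^c\ell_j-e\le B_1(c,e).
$$
Suppose they are all equalities. Then $\ell_c=\binom{e+c-1}{c}$, so $J=\zz^eQ$.
Moreover $T$ is annihilated by $\mm$, and the map $T\to I/\mm I$ is injective.
A $k$-linear retraction of this map splits (\ref{seq}), and thus
$$
I/\nn I\cong\zz^eQ\oplus k^{\ell_c-e}.
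$$
By the Eagon--Northcott complex, $\beta_i^Q(Q/\zz^eQ)$ is the number
(\ref{identity}) with $m=c-1$. Adding $(\ell_c-e)\binom{c}{i-1}$ gives
$B_i(c,e)$.
\end{proof}

\begin{definition}
An ideal as in Theorem~\ref{upper} has {\em maximal Betti numbers} if
$\beta_i^S(S/I)=B_i(c,e)$ for all $i\ge1$.
\end{definition}

For $e=1$ the ideal $\zz$ is an example, so in the constructions below we
assume $e\ge2$.

\section{Multiple Lines with Maximal Betti Numbers}

By the previous section, an ideal with maximal Betti numbers must meet two
requirements. Every monomial of degree less than $e$ in the $z_i$ must be
needed to generate $R$ over $P$, although $R$ has rank only $e$. Also, no
minimal $P$-relation among these monomials may be obtained from the others by
multiplying by the $z_i$. In this section we arrange both for multiple
structures on a line. Our curves are quasi-primitive in the sense of
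B\u{a}nic\u{a} and Forster \cite{BF}, but we will not need that theory.

Let $P=k[x,y]$ and $S=P[z_1,\dots,z_c]$, with $c\ge2$. By the ideal of an
{\em $e$-fold line} we mean a homogeneous ideal $I$ with
$\zz^e\subseteq I\subseteq\zz$ such that $S/I$ is torsion-free of rank $e$ over
$P$. It is the saturated ideal of a curve of degree $e$ in $\PP^{c+1}$.

For $1\le j\le e-1$, let $V_j=\zz^j/\zz^{j+1}$. This is the free $P$-module of
forms of degree $j$ in the $z_i$, and we grade it by the degree in $x,y$ alone.
Let $G_j\subseteq V_j$ be the image of $I\cap\zz^j$. Its sheaf on
$\PP^1=\mathrm{Proj}\,P$ is torsion-free, so it has the form
$$
\cG_j\cong\bigoplus_{s=1}^{r_j}\cO(-b_{j,s}).
$$
We assume that every $r_j$ is positive, as it will be in our examples.

\begin{lemma}\label{separated}
Suppose that all $b_{e-1,s}$ are positive, and that
$\min_s b_{j,s}>\max_s b_{j+1,s}$ for $1\le j\le e-2$. Then $I$ has maximal
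Betti numbers.
\end{lemma}

\begin{proof}
Put $F=S/\zz^e$, $K=I/\zz^e$ and $K_j=K\cap\zz^jF$, so that $K_1=K$ and
$K_e=0$. The module $F/K_j$ embeds in $S/I\oplus S/\zz^j$ and is therefore
torsion-free. Since $P$ has two variables, $K_j$ is free. There are exact
sequences on $\PP^1$
$$
0\rightarrow\widetilde{K}_{j+1}\rightarrow\widetilde{K}_j
\rightarrow\cG_j(-j)\rightarrow0 .
$$
By hypothesis, $b_{j,s}+j\ge b_{j',s'}+j'$ whenever $j<j'$. As
$H^1(\cO(a))=0$ for $a\ge0$, descending induction on $j$ shows that these
sequences split. Taking sections of all twists, we obtain elements
$g_{j,s}\in K_j$ of degree $b_{j,s}+j$ such that the $g_{j',s}$ with $j'\ge j$
form a $P$-basis of $K_j$.

The product $z_ig_{j,s}$ lies in $K_{j+1}$, and its degree exceeds that of
every basis element of $K_{j+1}$. Hence $\zz K\subseteq\nn K$, and
$$
\dim_k K/\mm K=\mathrm{rank}_P\,K=\binom{e+c-1}{c}-e .
$$
Every $g_{j,s}$ has degree at least $e$, while $F$ is generated over $P$ in
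degrees less than $e$. Thus $I\subseteq\zz^e+\nn S$, and
$\mm I\subseteq\zz^{e+1}+\nn S$. It follows that the $\binom{e+c-1}{c-1}$
monomials of degree $e$ in the $z_i$ are linearly independent in $I/\mm I$.
The quotient by their span is $K/\mm K$. So $\nu(I)=\binom{e+c}{c}-e$, and
Theorem~\ref{upper} finishes the proof.
\end{proof}

Our examples depend on a large integer $\delta$. The symbol $O(1)$ denotes a
quantity bounded in terms of $c$ and $e$ only.

\begin{cor}\label{slopes}
Suppose we are given an $e$-fold line for each large $\delta$, and numbers
$\sigma_1>\dots>\sigma_{e-1}>0$ independent of $\delta$, such that
$$
\sum_s b_{j,s}=r_j\sigma_j\delta
\qquad\mbox{and}\qquad
b_{j,s}\ge\sigma_j\delta-O(1)
$$
for all $j$ and $s$. Then for $\delta\gg0$ its ideal has maximal Betti numbers.
\end{cor}

\begin{proof}
The two conditions together give $b_{j,s}=\sigma_j\delta+O(1)$, so
Lemma~\ref{separated} applies.
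\end{proof}

The lower bounds for the $b_{j,s}$ will come from Wronskians, as in the work of
Voloch \cite{voloch} and of Brownawell and Masser \cite{BM} on vanishing sums
in function fields. Let $W$ be an $r$-dimensional space of binary forms of
degree $D$. The nonzero elements of $W$ have exactly $r$ different orders of
vanishing at a point $p\in\PP^1$, and we let $w_p$ be the sum of these orders.
Note that $w_p$ is at least the sum of the orders at $p$ of the members of any
basis of $W$.

\begin{lemma}\label{wronskian}
For any finite set $\Sigma\subset\PP^1$,
$$
\sum_{p\in\Sigma}w_p\le rD+|\Sigma|\binom r2 .
$$
\end{lemma}

\begin{proof}
In characteristic zero the Wronskian of $W$ is a nonzero form of degree
$r(D-r+1)$, and it vanishes at $p$ to order $w_p-\binom r2$.
\end{proof}

We begin with codimension at least three, where a truncated Rees algebra is
enough.

\begin{prop}\label{codim3}
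Let $c\ge3$, and let $L_1,\dots,L_c\in P$ be pairwise non-proportional linear
forms. For $\delta\gg0$, the kernel $I$ of the map of $P$-algebras
$$
S\rightarrow P[t]/(t^e),\qquad z_i\mapsto L_i^{\delta}\,t,
$$
has maximal Betti numbers.
\end{prop}

\begin{proof}
Clearly $I$ is the ideal of an $e$-fold line. Write
$L^{\delta\alpha}=\prod_i L_i^{\delta\alpha_i}$ and $N_j=\binom{j+c-1}{c-1}$.
The module $G_j$ is the kernel of the map $V_j\to P(j\delta)$ sending
$z^\alpha$ to $L^{\delta\alpha}$, and this map is surjective on sheaves. Hence
$r_j=N_j-1$ and $\sum_s b_{j,s}=j\delta$. We therefore put
$$
\sigma_j=\frac{j}{N_j-1}.
$$
For $c\ge3$ the sequence $N_j$ is strictly convex, and $N_0=1$. Thus the
$\sigma_j$ are strictly decreasing.

By Corollary~\ref{slopes}, it remains to show that if
$\sum_{|\alpha|=j}g_\alpha L^{\delta\alpha}=0$ is a nontrivial relation with
$g_\alpha\in P_b$, then $b\ge\sigma_j\delta-O(1)$. Among its nonzero terms
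choose a minimal $k$-linearly dependent set, indexed by a set $\Omega$ of
$r+1\ge2$ exponents. Subtract from these exponents their componentwise minimum.
They then have a common degree $j'$, with $1\le j'\le j$ and $r\le N_{j'}-1$,
and for each $i$ some $\alpha\in\Omega$ has $\alpha_i=0$.

The resulting $r+1$ terms span an $r$-dimensional space $W$ of forms of degree
$b+j'\delta$, and any $r$ of them form a basis. At the zero $p_i$ of $L_i$,
omit a term with $\alpha_i=0$. This shows that
$w_{p_i}\ge\delta\sum_{\alpha\in\Omega}\alpha_i$. Summing over $i$ and using
Lemma~\ref{wronskian}, we get
$$
(r+1)j'\delta\le r(b+j'\delta)+c\binom r2 .
$$
Hence $b\ge j'\delta/r-O(1)$, and $j'/r\ge\sigma_{j'}\ge\sigma_j$.
\end{proof}

This construction fails for curves in $\PP^3$, because there all the $\sigma_j$
are equal to $1$. To separate them we place the curve on a formal surface whose
higher Taylor coefficients have poles, each at a different point of the line.
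We write $z,w$ for $z_1,z_2$.

\begin{prop}\label{codim2}
Let $c=2$, $\delta\geq e$ and $\gamma=e\delta$, and put
$$
h(z)=\frac{x^\gamma}{y^\gamma}\,z+
\sum_{m=2}^{e-1}\frac{y^{\delta-m+1}}{(x-my)^{\delta}}\,z^m .
$$
For $\delta\gg0$, the kernel $I$ of the map of $P[z]$-algebras
$$
S\rightarrow k(x,y)[z]/(z^e),\qquad w\mapsto h(z),
$$
has maximal Betti numbers.
\end{prop}

\begin{proof}
Since $h$ is homogeneous of degree one and divisible by $z$, the ideal $I$ is
that of an $e$-fold line. Put $\lambda=y^\gamma w-x^\gamma z$. For
$2\le m\le e-1$ let $p_m$ be the point $(m:1)$, and set
$$
\kappa_{m,j}=\min\left\{\,j,\ \left\lfloor\frac{e-1-j}{m-1}\right\rfloor\right\}.
$$

We first compute the stalks of $\cG_j$. After dehomogenizing at a point $p$,
the ideal $I$ localizes to an ideal $I_p\subset\cO_p[z,w]$. Suppose $p$ is none
of the $p_m$. Then $f=y^\gamma(w-h(z))$ has coefficients regular at $p$, and
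its linear part $\lambda$ does not vanish there. So
$\cO_p[z,w]/((f)+\zz^e)$ is free of rank $e$. It maps onto $\cO_p[z,w]/I_p$,
which has the same rank. Hence $I_p=(f)+\zz^e$, and $\cG_j$ agrees at $p$ with
$\lambda\widetilde V_{j-1}\cong\cO(-\gamma)^{j}$.

Now let $p=p_m$. Set $y=1$ and $\pi=x-m$, and let
$$
v=w-h(z)+\pi^{-\delta}z^m .
$$
This polynomial has coefficients regular at $p$ and has linear part $\lambda$.
We have $\cO_p[z,w]=\cO_p[z,v]$ and $\zz=(z,v)$, and our map sends $v$ to
$\pi^{-\delta}z^m$. Thus $I_p$ is homogeneous when $z$ has weight $1$ and $v$
has weight $m$.

The monomial $z^{j-q}v^q$, for $0\le q\le j$, has weight $j+(m-1)q$. If
$q>\kappa_{m,j}$, this weight is at least $e$ and the monomial lies in $I_p$.
If $q\le\kappa_{m,j}$, an element of $\zz^j$ of this weight has the form
$$
\sum_{i=0}^{q}a_i\,z^{j-q+mi}v^{q-i},\qquad a_i\in\cO_p .
$$
Its image in $V_j$ is $a_0z^{j-q}\lambda^q$, and it lies in $I_p$ exactly when
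$\sum_i a_i\pi^{\delta i}=0$. So the possible values of $a_0$ are $0$ when
$q=0$, and all multiples of $\pi^\delta$ when $q\ge1$. We conclude that the
stalk of $\cG_j$ at $p_m$ has the basis
\begin{equation}\label{stalk}
\pi^\delta z^{j-q}\lambda^q\quad(1\le q\le\kappa_{m,j}),\qquad
z^{j-q}\lambda^q\quad(\kappa_{m,j}<q\le j).
\end{equation}

Thus $\cG_j$ is a subsheaf of $\lambda\widetilde V_{j-1}$ of colength
$\delta\sum_m\kappa_{m,j}$. It follows that $r_j=j$ and
$\sum_s b_{j,s}=j\sigma_j\delta$, where
$$
\sigma_j=e+\sum_{m=2}^{e-1}\frac{\kappa_{m,j}}{j}.
$$
Each summand is non-increasing in $j$. For $j\le e-2$ and $m=e-j$ we have
$\kappa_{m,j}=1$ and $\kappa_{m,j+1}=0$. So the $\sigma_j$ are strictly
decreasing.

Finally, a nonzero section of $\cG_j(\gamma+b)$ has the form $\lambda g$, with
$$
g=\sum_{a=0}^{j-1}g_a\,z^{j-1-a}w^a,\qquad g_a\in P_b .
$$
By Corollary~\ref{slopes} it is enough to show that
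$b\ge(\sigma_j-e)\delta-O(1)$. Since $\sigma_j-e\le e-2$, we may assume that
$b<\gamma$. Let $\Omega=\{a:g_a\ne0\}$ and $r=|\Omega|$. The forms
$$
f_a=x^{\gamma a}y^{\gamma(j-1-a)}g_a,\qquad a\in\Omega,
$$
have degree $D=\gamma(j-1)+b$, and no two of them have a monomial in common.
They are therefore a basis of an $r$-dimensional space $W$. Their orders at the
points $0=(0:1)$ and $\infty=(1:0)$ show that $w_0+w_\infty\ge r(D-b)$.

At $p_m$, set $y=1$ and substitute $w=\lambda+x^\gamma z$ in $g$. The
coefficient of $z^{j-1-i}\lambda^i$ is
$x^{-\gamma i}\sum_a\binom ai f_a$. By (\ref{stalk}), it vanishes to order at
least $\delta$ for $0\le i<\kappa_{m,j}$. The matrix of the numbers
$\binom ai$, for these $i$ and for $a\in\Omega$, is row equivalent to a
Vandermonde matrix. Its rank is $\min\{\kappa_{m,j},r\}$, which is at least
$r\kappa_{m,j}/j$ because both $r$ and $\kappa_{m,j}$ are at most $j$. Hence
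$w_{p_m}\ge\delta r\kappa_{m,j}/j$. Applying Lemma~\ref{wronskian} to the $e$
points $0,\infty,p_2,\dots,p_{e-1}$, we obtain
$$
r(D-b)+r(\sigma_j-e)\delta\le rD+e\binom r2 ,
$$
and this is the required inequality.
\end{proof}

Together with Theorem~\ref{upper}, the two propositions answer our question for
curves.

\begin{thm}\label{lines}
Let $c\ge2$ and $e\ge1$. Every curve $C\subset\PP^{c+1}$ of degree $e$
satisfies $\beta_i^S(S/I_C)\le B_i(c,e)$ for all $i\ge1$. There is a curve of
degree $e$, supported on a line, for which all of these are equalities.
\hfill$\Box$
\end{thm}

The number $\beta_{c+1}^S(S/I_C)$ is the dimension of the socle of the
deficiency module $H^1_*(\mathcal{I}_C)$. For space curves the theorem
therefore reads as follows.

\begin{cor}
The ideal of a curve of degree $e$ in $\PP^3$ has at most $\binom{e+1}{2}+1$
minimal generators, and the socle of its deficiency module has dimension at
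most $\binom e2$. For every $e$ there is such a curve whose minimal free
resolution, with the twists omitted, is
$$
0\rightarrow S^{\binom e2}\rightarrow S^{e^2}\rightarrow
S^{\binom{e+1}{2}+1}\rightarrow I_C\rightarrow0 .
$$
\end{cor}

\section{Prime Ideals with Maximal Betti Numbers}

The curves just constructed are far from reduced, and one might expect a better
bound for prime ideals in a power series ring. In this section we show that
there is none, even for isolated singularities. Betti numbers are unchanged by
reduction modulo a linear nonzerodivisor, so it is enough to smooth the affine
cone over a multiple line, away from its vertex, without moving one hyperplane
section.

We keep the polynomial rings $P$ and $S$ of the previous section. Let $I$ be
the ideal of Proposition~\ref{codim3} or Proposition~\ref{codim2}, with
$\delta$ large. The other ideals in this section need not be homogeneous.

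\begin{lemma}\label{cyclic}
There are a nonzero linear form $\eta\in P$ and a prime ideal $I_1\subset S$ of
height $c$, not containing $\eta$, such that $I_1+(\eta)=I+(\eta)$. The surface
$X_1=V(I_1)\subset\Aff^{c+2}$ is smooth at every point of $X_1\cap V(\eta)$
other than the origin. If $c\ge3$, it is smooth at every point other than the
origin.
\end{lemma}

\begin{proof}
In both cases there is a map of $P$-algebras $S\to P[t]$ such that $I$ is the
preimage of $(t^e)$. For $c\ge3$ it is $z_i\mapsto L_i^\delta t$. For $c=2$ we
put $\Delta=y^\gamma\prod_m(x-my)^\delta$ and take $z\mapsto\Delta t$,
$w\mapsto h(\Delta t)$.

For $\varepsilon\in P$, identify $P[t]/(t^e-\varepsilon)$ with the free module
$E=\bigoplus_{j<e}Pt^j$, and let $\phi_\varepsilon:S\to E$ be the induced
$P$-linear map. Then $\phi_\varepsilon\equiv\phi_0$ modulo $\varepsilon E$. Put
$M=\phi_0(S)$. We choose $\eta$ and $\varepsilon$ so that
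\begin{equation}\label{close}
(\phi_\varepsilon-\phi_0)(S)\subseteq\eta M .
\end{equation}
If $c\ge3$, let $\varepsilon=\eta=x$. For $|\alpha|=qe+j$ with $0\le j<e$ we
have $\phi_\varepsilon(z^\alpha)=\eta^qL^{\delta\alpha}t^j$, and
$L^{\delta\alpha}t^j\in M$. This gives (\ref{close}). If $c=2$, let $\eta$ be a
linear form not dividing $\Delta$, and let $\varepsilon=\eta\Delta^{e-1}$. Then
(\ref{close}) holds because $\Delta^{e-1}E\subseteq M$.

Let $I_1=\ker\phi_\varepsilon$ and $M_1=\phi_\varepsilon(S)$. The polynomial
$t^e-\varepsilon$ is Eisenstein at $\eta$, so $I_1$ is a prime of height $c$
with $I_1\cap P=0$. By (\ref{close}) we have $M_1\subseteq M$ and
$M=M_1+\eta M$. Thus $\eta$ acts surjectively, and hence bijectively, on the
finite $P$-module $M/M_1$. It follows that $M_1/\eta M_1=M/\eta M$, and that
$M_1=M$ near the line $\eta=0$. Since $\phi_\varepsilon$ and $\phi_0$ induce
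the same map $S\to M/\eta M$, we get $I_1+(\eta)=I+(\eta)$. In particular, the
origin is the only point of $X_1$ with $x=y=0$.

If $c\ge3$, then $M_1=M$, and this module agrees with $E$ away from $x=y=0$.
There $X_1$ is isomorphic to the smooth surface $t^e=x$. If $c=2$, then
$\Delta$ is a unit at every nonzero point of the line $\eta=0$. Near such a
point $M_1=M=E$, so $X_1$ is isomorphic to the surface $t^e=\eta\Delta^{e-1}$,
which is smooth there.
\end{proof}

In codimension two there may still be singular points over $\Delta=0$. We
remove them by moving a degeneracy locus, which is the method used by Rao
\cite{rao} to produce smooth curves with a given deficiency module.

\begin{lemma}\label{bertini}
Let $c=2$. There are an affine neighborhood $U=\Spec S'$ of the origin in
$\Aff^4$ and an ideal $I_2\subset S'$, with $I_2+(\eta)=IS'+(\eta)$, which
defines a reduced scheme of pure dimension two that is smooth away from the
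origin.
\end{lemma}

\begin{proof}
The integral surface $X_1$ is Cohen--Macaulay outside a finite set. Choose $U$
to contain no point of this set other than the origin, and put
$U^*=U\setminus\{0\}$. A set of $r$ generators of $\Ext^1(I_1S',S')$ gives an
extension
$$
0\rightarrow S'^{\,r}\stackrel{\psi_1}{\longrightarrow}N
\stackrel{\theta_1}{\longrightarrow}I_1S'\rightarrow0
$$
with $\Ext^1(N,S')=0$. On $U^*$ the module $N$ has projective dimension at most
one, so it is locally free there, of rank $r+1$. At the origin it has depth at
least two. Off $X_1$ the sequence gives a trivialization of $\det N$ for which
$\theta_1$ is exterior multiplication by $\bigwedge^r\psi_1$. Since $X_1$ has
codimension two, this trivialization extends over $U^*$.

Let $\chi$ be a general member of a finite dimensional $k$-space generating
$\Hom(S'^{\,r},N)$, and put $\psi_2=\psi_1+\eta^2\chi$. Exterior multiplication
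by $\bigwedge^r\psi_2$ defines a map $\theta_2:N\to\Gamma(U^*,\cO)=S'$, which
is congruent to $\theta_1$ modulo $\eta^2$. Let $I_2$ be its image, and let
$X_2=V(I_2)$. Then $I_2+(\eta^2)=I_1S'+(\eta^2)$, and on $U^*$ the ideal $I_2$
is generated by the maximal minors of $\psi_2$.

Where $\eta\ne0$, the section $\psi_2$ is transverse to the rank strata by
generic smoothness; see \cite{kleiman}. The matrices of rank $r-1$ have
codimension two, and those of smaller rank have codimension at least six. So
$X_2$ is smooth of dimension two there. At a point of $X_2\cap U^*$ with
$\eta=0$, the scheme $X_2$ has dimension at least two, being determinantal, and
it has the same Zariski tangent space as $X_1$. So it is smooth of dimension
two there as well.

It remains to exclude an embedded point at the origin. By the Hilbert--Burch
theorem, the surjection $\mathrm{coker}\,\psi_2\to I_2$ is an isomorphism on
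$U^*$. Since $\psi_2$ is injective, its cokernel has depth at least two at the
origin, and so the surjection is an isomorphism everywhere. Hence $S'/I_2$ has
positive depth at the origin.
\end{proof}

\begin{thm}\label{primes}
For all $c\ge2$ and $e\ge1$ there is a prime ideal $\pp$ of height $c$ in
$\widehat S=k[[x,y,z_1,\dots,z_c]]$ such that $\widehat S/\pp$ has multiplicity
$e$ and is regular on the punctured spectrum, and such that $\pp$ has maximal
Betti numbers. In particular, $\nu(\pp)=\binom{e+c}{c}-e$.
\end{thm}

\begin{proof}
We may assume $e\geq 2$. Let $\pp=I_1\widehat S$ if $c\ge3$, and
$\pp=I_2\widehat S$ if $c=2$. By excellence, $R=\widehat S/\pp$ is reduced,
equidimensional of dimension two, and regular on the punctured spectrum.
Moreover
$$
R/\eta R=\widehat S/(I\widehat S+(\eta)),
$$
and the spectrum of this ring is supported on the line $\eta=z_1=\dots=z_c=0$.
Each component of $\Spec R$ meets $V(\eta)$ in a curve, and so contains this
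line. As $R$ is regular at the generic point of the line, there is only one
component. Thus $\pp$ is prime.

The form $\eta$ is a nonzerodivisor on both $R$ and $S/I$, so
$$
\beta_i^{\widehat S}(R)=\beta_i^{\widehat S/(\eta)}(R/\eta R)
=\beta_i^S(S/I)=B_i(c,e).
$$
The multiplicity of $R$ is at most that of $R/\eta R$, which is $e$. It cannot
be smaller, by Theorem~\ref{upper}, because $B_1(c,e)$ is strictly increasing
in $e$.
\end{proof}

\begin{remark}
By adjoining variables, we see that Theorem~\ref{upper} is sharp for complete
local domains of every dimension $n\ge2$. Some hypothesis on depth is needed in
that theorem. Indeed, if $c,e\ge2$ and $(c,e)\ne(2,2)$, there are primary
ideals of height $c$ and multiplicity $e$ with arbitrarily large projective
dimension \cite{HMMS}.
\end{remark}

\section{Betti Numbers of Integral Curves}

We now return to projective curves. For $e\ge 2$ the numbers $B_1(c,e)$ grow
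without bound with $c$, so neither curves nor local domains admit a bound in
terms of $e$ alone. For nondegenerate homogeneous primes such a bound does
exist, by \cite{CCMPV}, but the proof passes through the solution of Stillman's
conjecture and gives no sharp value. In the Cohen--Macaulay case Valla's
theorem \cite{valla} gives the bound $i\binom{e}{i+1}$, which is the $i$th
Betti number of the rational normal curve of degree $e$. We show that this
value holds for all integral curves.

Let $C\subset\PP^{c+1}$ be a nondegenerate integral curve of degree $e$, with
$c\ge1$, and put $q=e-c-1\ge0$. We use the notation of the first section, with
$x$ and $y$ general linear forms in the roles of $x_1$ and $x_2$. The extra
information comes from comparing the Hilbert function of $C$ with the kernel of
a linear form on its deficiency module, as in the proof of
\cite[Proposition 1.7]{MM2}.

\begin{lemma}\label{Tbound}
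We have $\ell(T)\le q+\frac1c\binom q2$.
\end{lemma}

\begin{proof}
Let $Z$ be the section of $C$ by $x=0$, and let $K$ be the kernel of
multiplication by $x$ on $H^1_*(\mathcal{I}_C)$. Then
$H^0_\mm(R/xR)\cong K(-1)$, and the quotient of $R/xR$ by this submodule is the
coordinate ring of $Z$. The Hilbert functions therefore satisfy
$$
H(C,t)-H(C,t-1)=H(Z,t)+\dim_kK_{t-1}.
$$
Summing over $t$, we find that
$$
\ell(K)=\sum_{t\ge1}\bigl(e-H(Z,t)\bigr)-p_a(C).
$$
Since $C$ is integral, $p_a(C)\ge0$. Also $Z$ is in linearly general position,
so Castelnuovo's inequality $H(Z,t)\ge\min\{e,tc+1\}$ holds; see
\cite{harris}. The module $T$ is the kernel of $y$ on $R/xR$, so it is
contained in $K(-1)$. Hence
$$
\ell(T)\le q+\sum_{u\ge1}\max\{q-uc,0\}
\le q+\frac1c\sum_{u\ge1}\max\{q-u,0\},
$$
and the last sum is $\binom q2$.
\end{proof}

\begin{thm}\label{integral}
Let $C\subset\PP^{c+1}$ be a nondegenerate integral curve of degree $e$. Then
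for all $i\ge1$,
$$
\beta_i^S(S/I_C)\le i\binom{e}{i+1}-(e-c-1)\binom{c}{i-1}.
$$
In particular $\nu(I_C)\le\binom e2$, with equality only for the rational
normal curve.
\end{thm}

\begin{proof}
Since $C$ is nondegenerate, we can write $\ell_j=j+1+s_j$, where $s_j$ is the
contribution from degrees at least two. By Lemma~\ref{estimate},
$s_c=q+\ell(T)$.

Choose a basis of $A_{\ge2}$ consisting of monomials in the $z_i$. Then $s_j$
is at most the number of basis monomials involving only $z_1,\dots,z_j$. For a
given monomial, this happens for at most a fraction $j/c$ of the orderings of
the variables. Averaging over the orderings, we find one for which
$\sum_{j<c}s_j\le\frac{c-1}{2}s_c$. By Lemma~\ref{Tbound},
$$
\sum_{j=0}^{c-1}s_j+\ell(T)\le\frac{c-1}{2}\,q+\frac{c+1}{2}\,\ell(T)
\le cq+\binom q2=\sum_{j=c}^{e-2}(j+1)-q .
$$
Since $\binom{j}{i-1}$ is non-decreasing in $j$, Lemma~\ref{estimate} now gives
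$$
\beta_i^S(S/I_C)\le\sum_{j=0}^{e-2}(j+1)\binom{j}{i-1}-q\binom{c}{i-1}
=i\binom{e}{i+1}-q\binom{c}{i-1}.
$$
Finally, $q=0$ only for the rational normal curve.
\end{proof}

\end{document}
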